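# Hypersensitivity, Entanglement, and Chaos

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

Caves and Schack argued that lowering the entropy of a stochastically perturbed, classically chaotic system costs about $2^{Kt}$ bits of information about the perturbation, where $K$ is the Kolmogorov-Sinai entropy. We prove a quantum version of this law for semiclassical maps and extend it to mixed environments that become entangled with the system, allowing every measurement on the environment. The outcome depends on the relative entropy $D$ deposited in the environment at each step. For $D<K$, every extensive entropy reduction has an exponential price, and the exponent tends to $K$ as the tolerated entropy production tends to zero. For $D>K$, hypersensitivity disappears. The transition leaves no trace in the reduced dynamics of the system.

## I. UNPREDICTABILITY AND ENTANGLEMENT

An open system gains entropy. How much of the gain can be avoided by watching the environment, and how long a record must the watcher keep?

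Three numbers describe the bargain. If the environment is ignored, the entropy grows by $\Delta H_0$. An observation whose result takes $\Delta I$ bits to record holds the average growth to $\Delta H$. One always has $\Delta I\ge\Delta H_0-\Delta H$, and a system is *hypersensitive to perturbation* when even the best observation exceeds this bound by a large factor. For classical chaos, Caves and Schack [1] argued that after $t$ steps

$$\Delta I\sim 2^{Kt}(\Delta H_0-\Delta H).\tag{1}$$

They gave a rigorous treatment in symbolic dynamics [2]. For quantum chaos, the evidence comes from simulations and from comparison with random vectors [3–5].

These calculations model the environment as a classical record of a stochastic Hamiltonian. Reference [1] notes that such a model omits entanglement. Three environments show why the omission matters.

- A classical record can only be read, more or less coarsely.
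- An environment in a pure state can be measured in the Schmidt basis. Then $\Delta I=\Delta H_0$ and $\Delta H=0$, however chaotic the system is.
- A thermal environment lies between the two. It perturbs the system at random, but it also keeps a noisy quantum record of where the system has been.

All three can produce the same reduced dynamics. We determine when hypersensitivity survives in the third case, and we obtain the quantum counterpart of Eq. (1) in the first.

The threshold has a classical ancestor. A path planted in a noisy tree can be detected or tracked once the signal per step exceeds the entropy of branching [6–8], and Ref. [8] applies this to state estimation in chaotic systems. Those works place no limit on the observer's record and involve no coherence between paths. Here the size of the record is the quantity sought, and the observer may measure phases, locations, or any collective combination of them.

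## II. CHAOS IN A QUANTUM ENVIRONMENT

Let $f$ be an invertible ergodic map preserving the phase-space measure $\mu$. Code it by a partition into $a$ sets, with entropy rate $K>0$. For a generating partition, $K$ is the Kolmogorov-Sinai entropy. Logarithms are to base 2.

As in Ref. [2], a *cell* is a set on which $r$ consecutive symbols are fixed. The system starts in a cell $w$. Its *history* $j=j_1\cdots j_t$ lists the symbols that then enter this window, and $q_j$ is the probability of $j$ given $w$. We allow any $r\ge t$. The cell occupied at step $s$ then determines $j_1\cdots j_s$, so the accessible cells form a tree. This is the regime in which Eq. (1) is asserted.

The initial cell is drawn from $\mu$ and is known to the observer. All entropies are conditioned on $w$, and all estimates that hold "on average" include the average over $w$.

The environment $\mathcal E$ supplies a fresh finite-dimensional *probe* for each cell at each step, and thus one for each node of the tree. Every probe starts in an invertible state $\sigma$. If the system $\mathcal S$ occupies the cell, the probe undergoes a unitary $V$, which is not a multiple of the identity. Put

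$$\tau=V\sigma V^\dagger,\qquad D=\operatorname{tr}\tau(\log\tau-\log\sigma),\qquad \gamma=|\operatorname{tr}\sigma V|<1 .$$

Let $\Gamma$ be the ratio of the largest to the smallest eigenvalue of $\sigma$, so that $\Gamma^{-1}\sigma\le\tau\le\Gamma\sigma$.

Purify each probe with a partner, in a state $\Omega$. The partners make up an inaccessible reference system $\mathcal R$. We use $\sigma$ and $\Omega$ also for products of these states. After $t$ steps the total state is

$$\Psi=\sum_j\sqrt{q_j}\;|j\rangle\otimes V_j\Omega ,\tag{2}$$

where $V_j$ applies $V$ to the $t$ probes on $j$. Our theorems concern this state.

Equation (2) is exact for the qubit-shift baker's map (compare Ref. [4]), which moves the first of $n\ge r+t$ qubits to the end and applies a Hadamard gate to it. The cells are the values of the first $r$ qubits, and the initial state is $|w\rangle|+\rangle^{\otimes(n-r)}$.

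Equation (2) is also the limit $\hbar\to0$, at fixed $t$ and $r$, of a quantized smooth map $\hat U$ on a compact phase space whose cells have boundaries of measure zero. Let $T$ be a positive unital quantization such that $T(g)T(g')-T(gg')$ and $\hat U^\dagger T(g)\hat U-T(g\circ f)$ tend to zero in norm for continuous $g,g'$. These are the usual product rule and Egorov property [9]. Take initial vectors whose phase-space measures converge to $\mu(\cdot|w)$. Write $V=e^{i\Theta}$, and after step $s$ apply $\exp\bigl(i\sum_cT(1_c)\otimes\Theta_{s,c}\bigr)$, summed over cells $c$.

For each list $\theta$ of eigenvalues of the operators $\Theta_{s,c}$, the system receives kicks $e^{iT(g_s)}$ and ends in a vector $\psi_\theta$. If the $g_s$ were continuous, the two norm limits would give

$$\langle\psi_{\theta'}|\psi_\theta\rangle\to\int \exp\Bigl(i\sum_s(g_s-g'_s)\circ f^s\Bigr)\,d\mu(\cdot|w).$$

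In fact they are step functions. Replace them in temporal order by continuous functions $\tilde g_s$. By Duhamel's formula and $T(g)^2\le T(g^2)$, each replacement changes the vector by at most $\|g_s-\tilde g_s\|_{L^2(\mu)}/\sqrt{\mu(w)}$ in the limit. The displayed formula therefore still holds. It is the Gram matrix given by Eq. (2), and the Gram matrix fixes the total state up to an isometry of $\mathcal S$.

An observation is any POVM $\{E_b\}$ on $\mathcal E$. If outcome $b$ has probability $p_b$ and leaves the system in the state $\rho_b$, then

$$\Delta I=-\sum_bp_b\log p_b,\qquad \Delta H=\sum_bp_bH(\rho_b).$$

We shall see that $\Delta H_0=Kt+o(t)$. Let $I_t(h)$ be the infimum of $\Delta I$ over observations with $\Delta H\le ht$. Let $\kappa_-(h)$ and $\kappa_+(h)$ be the lower and upper limits of $t^{-1}\log I_t(h)$.

**Theorem 1.** *Let $0<h<K$.*

*(a) If $D<K$, then*
$$(K-D)\min\Bigl\{1,\frac{K-h}{D}\Bigr\}\le\kappa_-(h)\le\kappa_+(h)\le K,$$
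*where the minimum is 1 if $D=0$.*

*(b) If $D<K$, then $\kappa_-(h)\to K$ as $h\to0$.*

*(c) If $D>K$, then $I_t(h)=(K-h)t+o(t)$.*

*(d) Let $0<D<K$, and let $d>0$ be the relative entropy between the outcome distributions, under $\tau$ and under $\sigma$, of some measurement on one probe. Then*
$$\kappa_+(h)\le\begin{cases}K-dh/(K-d),&h\le K-d,\\ (K-d)(K-h)/d,&h\ge K-d.\end{cases}$$

If $\sigma$ and $\tau$ commute, one can take $d=D$. Parts (a) and (d) then give the exact exponent for $h\ge K-D$.

The case $D=0$ is a stochastic Hamiltonian, and there the exponent is $K$ for every $h$. In that case even a fixed reduction has the full price.

**Theorem 2.** *Let $D=0$. Suppose that, for each $\epsilon>0$, the next $s$ symbols have conditional probability above $2^{-(K-\epsilon)s}$ only with probability $o(s^{-2})$, uniformly in the length of the conditioning word. Then, for every fixed $\delta>0$, the least $\Delta I$ that achieves $\Delta H_0-\Delta H\ge\delta$ is $2^{Kt+o(t)}$.*

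The hypothesis holds for ergodic Markov measures and for Gibbs measures, where the exceptional probability is exponentially small.

For $D>0$, the system and the environment are entangled [10]. If $\sigma$ is thermal at temperature $T$, then $Dk_BT\ln2$ is the energy deposited per step. The threshold is thus the point at which this energy equals the Landauer cost of $K$ bits.

For example, let each probe be a spin with level splitting $\Delta$, and let $V$ flip it. Then $D\ln2=(\Delta/k_BT)\tanh(\Delta/2k_BT)$, while $\gamma=0$ at all temperatures. The reduced dynamics does not depend on $T$. Nevertheless, the exponent in part (b) drops from $K$ to zero at a critical temperature.

## III. THE PRICE OF LOWERING THE ENTROPY

We use the standard inequalities of quantum information theory as given in Ref. [11]. Two typicality estimates are needed throughout.

Fix $\epsilon>0$. A continuation $v$ of a word $x$ is *$l$-typical* if

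$$2^{-(K+\epsilon)s}\le q(v_1\cdots v_s|x)\le2^{-(K-\epsilon)s}\qquad\text{for } l\le s\le|v| .$$

"Typical" alone means $\sqrt t$-typical.

**Lemma 1.** *The probability, over $x$ and $v$, that $v$ is not $l$-typical tends to zero as $l\to\infty$, uniformly in the lengths of $x$ and $v$.*

*Proof.* Let $p_s$, $p_s^0$ and $p_s^\infty$ be the probabilities of the next $s$ symbols given $x$, given nothing, and given the infinite past. By the Shannon-McMillan-Breiman and Birkhoff theorems, $-s^{-1}\log p_s^0$ and $-s^{-1}\log p_s^\infty$ tend to $K$ almost surely. The ratios $p_s^0/p_s$ and $p_s/p_s^\infty$ have mean at most 1. Each therefore exceeds $2^{\epsilon s/2}$ with probability at most $2^{-\epsilon s/2}$. Sum over $s\ge l$. ∎

The second estimate moves the action of $V$ to the reference system.

**Lemma 2.** *There is $c>0$, depending on $\epsilon$, such that for every $s$ some operator $z$ on the partners of $s$ probes satisfies*
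$$\|z\|^2\le2^{(D+\epsilon)s},\qquad\|z\Omega\|\le1,\qquad\|z\Omega-V^{\otimes s}\Omega\|\le2\cdot2^{-cs}.$$

*Proof.* Work in the eigenbasis of $\sigma$ on the $s$ probes, with eigenvalues $p_n$. Let $H$ be the entropy of one probe. Let $Q$ project onto $p_n\le2^{-(H-\epsilon/2)s}$ and $Q'$ onto $p_n\ge2^{-(H+D+\epsilon/2)s}$. The operator
$$z=Q\sigma^{1/2}(V^{\otimes s})^T\sigma^{-1/2}Q'$$
obeys the norm bound. The vector $z\Omega$ is obtained from
$$V^{\otimes s}\Omega=\sum_{n,n'}\sqrt{p_n}\,(V^{\otimes s})_{n'n}|n'\rangle|n\rangle$$
by deleting the terms with $n$ outside $Q$ or $n'$ outside $Q'$. Under the squared amplitudes, $-\log p_n$ and $-\log p_{n'}$ are sums of independent bounded variables, with means $sH$ and $s(H+D)$. Hoeffding's inequality bounds the deleted weight. ∎

### The lower bound in Theorem 1(a)

An observation with few outcomes can be analyzed on vectors in which few probes are disturbed. On such vectors, the system cannot be concentrated in a small subspace.

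Take $\kappa>0$ below the claimed bound, and suppose $\Delta I\le2^{\kappa t}$. Choose $0<\alpha<1$, $h'>h$ and $\epsilon>0$ with

$$\kappa<(K-D-2\epsilon)\alpha,\qquad h'<K-D\alpha-2\epsilon .\tag{3}$$

Put $\log N=t^22^{\kappa t}$ and $k=\lceil\log N\rceil$. Call $b$ *common* if $p_b\ge1/N$. There are at most $N$ common outcomes. By Markov's inequality, the others have total probability at most $t^{-2}$.

Divide the levels of the tree into $n\le\sqrt t$ blocks, with lengths between $\sqrt t$ and $3\sqrt t$. A block admits at most $M=a^{3\sqrt t}=2^{o(t)}$ words. Let $m=\alpha t+O(\sqrt t)$ be the end of a block. The probes of $j$ in one block form a *segment*.

Let $Z_j$ be the product of the operators of Lemma 2 over the segments of $j$, except that on the last segment $z$ is replaced by $y=z-\langle\Omega|z|\Omega\rangle$. The subtracted number is $o(1)$ because $\gamma<1$. Also $\|y\|\le2\|z\|$, $\|y\Omega\|\le1$ and $y\Omega\perp\Omega$. Define

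$$B=\sum_{j\ \rm typical}\sqrt{q_j}\,|j\rangle\otimes Z_j .$$

Lemmas 1 and 2 give $\|B\Omega-\Psi\|^2=o(1)$ on average.

Call a probe *excited* if its joint state with its partner is orthogonal to $\Omega$. Put $\nu=2tk=2^{\kappa t+o(t)}$. We claim that, for some $c'>0$ and all large $t$,

$$\|PB\xi\|\le2^{-c't}\tag{4}$$

whenever $P$ is a projector on $\mathcal S$ of rank at most $2^{h't}$ and $\xi$ is a unit vector with at most $\nu$ excited probes.

Let $e_{j,i}$ project onto the event that some probe in the $i$th segment of $j$ is excited. A probe belongs to at most $M$ segments. The expectations of these projectors in $\xi$, summed over the distinct segments of a block, are therefore at most $M\nu$.

Split $B=B_0+\sum_iB_i$, where $i$ runs over the blocks beyond level $m$. In $B_i$, multiply $Z_j$ on the right by $e_{j,i}\prod_{i'>i}(1-e_{j,i'})$. In $B_0$, multiply it by the product of $1-e_{j,i}$ over all blocks beyond $m$. Thus $i$ labels the deepest excited segment.

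On an unexcited segment, $z$ or $y$ has norm at most 1. If block $i$ ends at level $s>m$, summing over histories with a common prefix of length $s$ gives

$$\|B_i\xi\|^2\le4\cdot2^{(D+\epsilon)s}\,2^{-(K-\epsilon)s}M\nu\le4M\nu\,2^{-(K-D-2\epsilon)m}.\tag{5}$$

Next write $B_0=\sum_j|j\rangle\otimes F_j$. Each $F_j$ is a tensor product over segments, and
$$\|F_j\|^2\le\beta:=2^{-(K-\epsilon)t+(D+\epsilon)m}.$$
We must estimate
$$\|PB_0\xi\|^2=\sum_{j,j'}P_{j'j}\langle F_{j'}\xi|F_j\xi\rangle .$$
Since $|P_{j'j}|\le(P_{jj}+P_{j'j'})/2$, the pairs that agree before the last block contribute at most $M\beta\operatorname{tr}P$.

For the remaining pairs, fix the first block $i<n$ in which they differ, their common prefix $x$, and their words $u\ne u'$ in that block. Write $F_j=F_{xu}\otimes G_j$, where $G_j$ contains $\sqrt{q_j}$ and the factors beyond block $i$. The operators $G_j$ and $G_{j'}$ act in disjoint subtrees, so

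$$\langle F_{j'}\xi|F_j\xi\rangle=\langle G_j^\dagger\xi|\,F_{xu'}^\dagger F_{xu}\,|G_{j'}^\dagger\xi\rangle .$$

The last factor of $G_j^\dagger$ is $|\Omega\rangle\langle y\Omega|$, and hence $G_j^\dagger=G_j^\dagger e_{j,n}$. Every submatrix of $P^T$ has norm at most 1. By Cauchy-Schwarz, this group of pairs contributes at most

$$\frac\beta2\Bigl(\sum_{j\text{ extending }xu}\langle\xi|e_{j,n}|\xi\rangle+\sum_{j'\text{ extending }xu'}\langle\xi|e_{j',n}|\xi\rangle\Bigr).$$

Summing over $i,x,u,u'$ yields

$$\|PB_0\xi\|^2\le\beta\,(M\operatorname{tr}P+nM^2\nu).\tag{6}$$

By Eq. (3), the right sides of Eqs. (5) and (6) are exponentially small. This proves Eq. (4).

Now let $P_b$ project onto the eigenvectors of $\rho_b$ with eigenvalues above $2^{-h't}$, and put $O_b=B^\dagger P_bB\ge0$. This operator acts only on $\mathcal R$, and it changes the number of excited probes by at most $2t$. Hence Eq. (4) gives $\langle\Omega|O_b^k|\Omega\rangle\le2^{-2c'tk}$. Because $O_b$ commutes with $E_b$, Hölder's inequality gives

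$$\sum_{b\ \rm common}\|E_b^{1/2}P_bB\Omega\|^2\le\sum_{b\ \rm common}\langle E_b\rangle_\Omega^{1-1/k}\langle O_b^k\rangle_\Omega^{1/k}\le N^{1/k}2^{-2c't}\le2\cdot2^{-2c't}.$$

The map $\phi\mapsto(E_b^{1/2}P_b\phi)_b$ is a contraction, so $B\Omega$ may be replaced by $\Psi$ with error $o(1)$. Thus, on average,

$$\sum_bp_b\operatorname{tr}P_b\rho_b=o(1).\tag{7}$$

It follows that $\Delta H\ge(1-o(1))h't>ht$, which proves the lower bound. ∎

For the trivial observation, $\kappa$ and $\alpha$ can be arbitrarily small. Equation (7) then holds for every $h'<K$, and $\Delta H_0\ge Kt-o(t)$. The entropy of the history gives the matching upper bound. The reduced state depends on $\sigma$ only through $\gamma$, which is unchanged if $\sigma$ is dephased in an eigenbasis of $V$. Therefore $\Delta H_0=Kt+o(t)$ for every $D$.

### The lower bound in Theorem 2

When $D=0$, the probes carry independent classical phases $\theta$, and $b$ is a randomized function of $\theta$. Let $\kappa<(K-\epsilon)(1-\epsilon)$ and $\Delta I\le2^{\kappa t}$, and define common outcomes as before. Put $L=\lceil\epsilon t\rceil$ and $\varrho=2^{-(K-\epsilon)(t-L)}$.

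Delete from $\psi_\theta$ the prefixes $u$ of length $t-L$ with $q_u>\varrho$, obtaining $\psi'_\theta$. By hypothesis, the average change in norm is $o(1/t)$. Let $\bar\rho=\sum_bp_b\rho_b$, and put
$$X_b=\operatorname{sign}(\rho_b-\bar\rho),\qquad g_b(\theta)=\langle\psi'_\theta|X_b|\psi'_\theta\rangle .$$

Condition on the phases in the first $t-L$ levels. Changing the phases below a retained prefix $u$ changes $g_b$ by at most $4\sqrt{q_u}\,\|P_uX_b\psi'_\theta\|+4q_u$, where $P_u$ projects onto that prefix. The squares of these bounds sum to at most $64\varrho$.

We use the following inequality [12, Theorem 6.7]. Suppose that, at every point, the squares of the largest decreases of a function of independent variables, under changes of one variable at a time, sum to at most $v$. Then the function exceeds its mean by $s$ with probability at most $e^{-s^2/2v}$. Thus no common $g_b$ exceeds its conditional mean by more than $t^{-2}$, except with probability $Ne^{-t^{-4}/128\varrho}=o(t^{-2})$.

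In the conditional mean of $|\psi'_\theta\rangle\langle\psi'_\theta|$, the diagonal blocks in $u$ are independent of the earlier phases. The off-diagonal part has trace norm at most $2\gamma^{2L}$. Consequently
$$\sum_bp_b\|\rho_b-\bar\rho\|_1=\mathbb E\bigl[\langle\psi_\theta|X_b|\psi_\theta\rangle-\operatorname{tr}X_b\bar\rho\bigr]=o(1/t).$$
Fannes' inequality in dimension $a^t$ gives $\Delta H_0-\Delta H\to0$. Since $\epsilon$ is arbitrary, the lower bound follows. ∎

## IV. THE PRICE OF PURITY

Why does the exponent return to $K$ as $h\to0$? An observer might hope to locate the system approximately and then read only the nearby probes. We show that, below threshold, learning the location is incompatible with keeping the system nearly pure. Throughout this section, $D<K$.

Given that the history passes through a node $x$, let $\omega_x=\sum_vq(v|x)V_v\sigma V_v^\dagger$ be the state of the probes below $x$. Let $\omega_x^l$ be the same mixture with $V$ applied only in the first $l$ levels below $x$. Put $\eta_x=\|\omega_x-\omega_x^l\|_1$. The next lemma is a quantum version of the truncated second-moment argument familiar from path detection.

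**Lemma 3.** *There is a function $\eta(l)\to0$ such that $\mathbb E\,\eta_x\le\eta(l)$, whatever the level of $x$ and the depth of the tree.*

*Proof.* Choose $\epsilon$ with $D+2\epsilon<K$. Discard the continuations that are not $l$-typical, at a cost that vanishes by Lemma 1. Let $q'_v$ be the remaining weight through a node $v$. The difference $\omega_x-\omega_x^l$ then telescopes into a sum over $s>l$ of
$$\sum_{|v|=s}q'_v\;\tau^{\otimes(s-1)}\otimes(\tau-\sigma)_v\otimes\sigma ,$$
where the first factor sits on the ancestors of $v$.

By Lemma 2, we may replace $\tau^{\otimes(s-1)}$ by an operator $0\le\tilde\tau\le2^{(D+\epsilon)s}\sigma$ of trace at most 1, with error exponentially small in $s$. Call the resulting sum $X$. Cauchy-Schwarz gives $\|X\|_1^2\le\operatorname{tr}X\sigma^{-1}X$. The cross terms vanish because $\operatorname{tr}(\tau-\sigma)=0$. Therefore
$$\|X\|_1^2\le\Gamma\,2^{(D+\epsilon)s}\sum_v(q'_v)^2\le\Gamma\,2^{-(K-D-2\epsilon)s}.$$
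Both errors are summable over $s>l$. ∎

Let $\hat\omega_x$ be $\omega_x$ with its first $l$ levels reset to $\sigma$. Then
$$\|\hat\omega_x-\sigma\|_1\le\eta_x,\qquad\hat\omega_x\le\Gamma^l\omega_x,\qquad\omega_x^l\le\Gamma^l\sigma .$$
For distinct nodes $x,x'$ at the same level and any $0\le F\le1$ on their two subtrees, comparison with $\omega_x^l\otimes\hat\omega_{x'}$ gives

$$\operatorname{tr}F(\omega_x\otimes\sigma)\le\Gamma^{2l}\operatorname{tr}F(\sigma\otimes\omega_{x'})+\eta_x+\eta_{x'} .\tag{8}$$

The bound persists when the same state of the other probes is attached to both sides.

Let $J$ be the result of measuring $\mathcal S$ in the history basis.

**Lemma 4.** *For each $\delta>0$ there is $h_0>0$ such that, for large $t$, every observation with $\Delta H\le h_0t$ has $I(J;b)\le\delta t$.*

*Proof.* Given $b$, Holevo's bound applied to a purification of $\rho_b$ shows that $I(J;\mathcal R|b)\le\Delta H$. Divide the history into blocks of a constant length $L$. For one block, let $U$ be its word and let $x$ be the value of the preceding word. Put $c_x=I(U;\mathcal R|b,x)$. By the chain rule, the average of $c_x$ over $x$ and over blocks is at most $2h_0L$.

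Fix $x$ and abbreviate $q_u=q(u|x)$. Let $P_u(b)$ be the probability of $b$ given $xu$, and let $P=\sum_uq_uP_u$.

For two words $u,u'$, consider the altered initial state
$$\xi=V_uV_{u'}^\dagger\,\sigma\,V_{u'}V_u^\dagger ,$$
where $V_u$ acts on the $L$ probes of $u$. Let $P_v^\xi$ and $P^\xi$ be the outcome distributions when the environment starts in $\xi$. Since $\xi\le\Gamma^{2L}\sigma$, the operator $\Gamma^{-2L}(\sigma^{-1/2}\xi\sigma^{-1/2})^T$ is a POVM element on $\mathcal R$. It prepares $\xi$ with probability $\Gamma^{-2L}$. Pinsker's inequality for $c_x$, applied to this element, gives

$$\sum_vq_v\sum_b\bigl|P_v^\xi(b)-P_v(b)g(b)\bigr|\le e_x:=\Gamma^{2L}\sqrt{2c_x},\qquad g=P^\xi/P.\tag{9}$$

In words, altering the initial state hardly changes the likelihood ratios between histories.

For $\lambda>1$, let $\mathcal B=\{b:P_u(b)>\lambda P_{u'}(b)\}$. Two uses of Eq. (9) give

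$$P_{u'}^\xi(\mathcal B)\le\frac1\lambda\sum_{b\in\mathcal B}P_u(b)g(b)+\frac{e_x}{q_{u'}}\le\frac1\lambda+\frac{e_x}{q_u}+\frac{e_x}{q_{u'}} .$$

Starting from $\xi$ and following $u'$ leaves the probes of the block in the same state as starting from $\sigma$ and following $u$. The two final states differ only in which subtree is occupied. Equation (8) therefore gives
$$P_u(\mathcal B)\le\Gamma^{2l}P_{u'}^\xi(\mathcal B)+\eta_{xu}+\eta_{xu'} .$$

Average over independent $u,u'$ drawn from $q$. For each $b$, the inequality $P_{u'}(b)>\lambda P(b)$ has probability at most $1/\lambda$. Hence the probability $\zeta_x$ that $P_U(b)>\lambda^2P(b)$ obeys

$$\zeta_x\le\lambda^{-1}+\Gamma^{2l}\bigl(\lambda^{-1}+2a^Le_x\bigr)+2\,\mathbb E_u\eta_{xu}.$$

Since $P_u/P\le1/q_u$, we have $I(U;b|x)\le2\log\lambda+\zeta_xL\log a+1$. Summing over blocks gives

$$\frac{I(J;b)}t\le\frac{2\log\lambda+1}L+\Bigl[\frac{1+\Gamma^{2l}}\lambda+4a^L\Gamma^{2l+2L}\sqrt{h_0L}+2\eta(l)\Bigr]\log a+o(1).$$

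Choose $l$, $\lambda$ and $L$ large, in that order, and then choose $h_0$ small. ∎

### Proof of Theorem 1(b)

The end of the history is correlated with the partners of the probes it visited, whereas a nearly pure system can have little correlation with $\mathcal R$. We turn this conflict into a test.

Fix a small $\delta>0$ and put $L=\lceil\delta t\rceil$. Write $J=(U,W)$, where $W$ consists of the last $L$ symbols. Given $U=u$, the register $W$, the probes below $u$ and their partners $\mathcal R_u$ are in a state $\Psi_u$ of the form (2), with depth $L$. Let $\chi_u$ be its marginal on $W$.

Take $\epsilon=(K-D)/8$, and let $Y_u$ project onto the eigenvalues of $\chi_u$ that are at most $2^{-(K-\epsilon)L}$. By Eq. (7) for the trivial observation, $\operatorname{tr}Y_u\chi_u=1-o(1)$ on average. Put
$$C_u=Y_u\sum_v\sqrt{q(v|u)}\,|v\rangle\otimes z_v ,$$
where $z_v$ is the operator of Lemma 2 on the whole continuation $v$. Then $\|C_u\Omega-\Psi_u\|=o(1)$ on average.

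Let $\Pi_u$ be the spectral projector of $C_uC_u^\dagger$ for $[1/t,\infty)$. It acts on $W\mathcal R_u$. Since $\|(1-\Pi_u)C_u\|\le t^{-1/2}$, the state $\Psi_u$ passes the test $\Pi_u$ with average probability $1-o(1)$. In contrast,

$$\operatorname{tr}\Pi_u(\chi_u\otimes\sigma)\le t\,2^{-(K-\epsilon)L}\,2^{(D+\epsilon)L}\le2^{-(K-D)L/2}.\tag{10}$$

Now suppose $\Delta H\le ht$, where $h<(K-D)\delta/8$ is so small that Lemma 4 gives $I(J;b)\le\delta t/4$. Let $\pi_b(u)$ be the posterior probability of $u$. The positive part of $\log[\pi_b(U)/q_U]$ has mean at most $I(J;b)+1$. By Markov's inequality and Lemma 1,

$$\pi_b(U)\le\pi_*:=2^{\delta t-(K-\delta)(1-\delta)t+O(1)}$$

with probability at least $3/4-o(1)$.

Consider the test that reads $b$ and $U$, and accepts if $\pi_b(U)\le\pi_*$ and $\Pi_U$ is passed. In the actual state it accepts with probability at least $1/2$. Let $A$ be its acceptance probability when, for each $b$, the state of $\mathcal{SR}$ is replaced by the product of its marginals. The relative entropy between the two situations is $I(\mathcal S;\mathcal R|b)\le2\Delta H$. Data processing therefore gives

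$$A\ge2^{-4ht-2}.\tag{11}$$

To bound $A$ from above, replace the conditional state $\rho_b^{\mathcal R_u}$ by $\sigma$. Averaging the state of $W$ over $b$ then restores $\chi_u$, so Eq. (10) applies. Cauchy-Schwarz and Pinsker's inequality bound the error of the replacement:

$$A\le2^{-(K-D)L/2}+\sum_{b,u:\ \pi_b(u)\le\pi_*}p_b\,\pi_b(u)\,\|\rho_b^{\mathcal R_u}-\sigma\|_1\le2^{-(K-D)L/2}+\Bigl(2\pi_*\sum_uI(b;\mathcal R_u)\Bigr)^{1/2}.$$

The systems $\mathcal R_u$ are independent, because the interaction never touches $\mathcal R$. Hence $\sum_uI(b;\mathcal R_u)\le I(b;\mathcal R)\le\Delta I$. By our choice of $h$, the first term is negligible beside the bound (11). We conclude that $\Delta I\ge2^{-8ht-7}/\pi_*$ for large $t$, and so

$$\kappa_-(h)\ge(K-\delta)(1-\delta)-\delta-8h .$$

Let $h\to0$ and then $\delta\to0$. Together with $\kappa_+\le K$, proved next, this gives part (b). ∎

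## V. WAYS OF WATCHING THE ENVIRONMENT

It remains to exhibit observations. We repeatedly use the fact that dephasing cannot lower entropy. In particular, $\Delta H\le H(J|b)$.

### Below threshold

Fix $0\le\alpha<1$ and put $m=\lfloor\alpha t\rfloor$. Apply the measurement of part (d) to every probe in the first $m$ levels. The posterior of a prefix $u$ of length $m$ is $q_u\Lambda_u/\Lambda$. Here $\Lambda_u$ is the product of the likelihood ratios along $u$, and $\Lambda=\sum_uq_u\Lambda_u$.

By Lemma 1 and the law of large numbers, the actual prefix has $q_U\Lambda_U\ge2^{-(K-d)m-\epsilon t}$ with probability $1-o(1)$. Under $\sigma$, the variable $\Lambda$ has mean 1. By Lemma 3, the actual probability that $\Lambda>2^{\epsilon t}$ is thus at most $\Gamma^l2^{-\epsilon t}+\eta(l)$ for every $l$, and so tends to zero.

List the prefixes whose posterior is at least $2^{-(K-d)m-2\epsilon t}$. The list has at most $2^{(K-d)m+2\epsilon t}$ entries, and it contains $U$ with probability $1-o(1)$. Recording only the list gives

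$$\log\Delta I\le(K-d)m+O(\epsilon t),\qquad\Delta H\le Kt-dm+O(\epsilon t).$$

For $h>K-d$, take $\alpha$ just above $(K-h)/d$. This proves the second bound in part (d).

Alternatively, record in addition the eigenvalue of $V$ for each probe on a typical continuation of a listed prefix. Dephase the system according to the prefix and to whether the continuation is typical. Every listed, typical block is then pure, because all its relative phases are known. The other blocks have total weight $o(1)$. Thus

$$\log\Delta I\le Kt-dm+O(\epsilon t),\qquad\Delta H\le(K-d)m+O(\epsilon t).$$

For $h\le K-d$, take $\alpha$ just below $h/(K-d)$. This proves the first bound in part (d), which agrees with the second at $h=K-d$.

Taking $m=0$ requires no preliminary measurement. It proves $\kappa_+(h)\le K$, and with it the upper bound in Theorem 2.

### Above threshold

Let $D>K+2\epsilon$, and put $n=\lceil\delta t\rceil$. The quantum Stein lemma [13] provides projectors $Q$ on $n$ probes with
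$$\operatorname{tr}\tau^{\otimes n}Q\to1,\qquad\operatorname{tr}\sigma^{\otimes n}Q\le2^{-(D-\epsilon)n}.$$
For a node $x$, let $G_x$ be the sum of copies of $Q$ placed on its typical continuations of length $n$. Let $F_x$ be the spectral projector of $G_x$ for $[1/t,\infty)$.

If the history avoids $x$, then $F_x$ fires with probability at most $t\,2^{-(D-K-2\epsilon)n}$. If the history passes through $x$ and continues typically, then $F_x$ fires with probability $1-o(1)$. This is because $\|(1-F_x)Q\|\le t^{-1/2}$ for each summand $Q$ of $G_x$.

Choose $0<\delta'\le\delta$ with $\delta'\log a<(D-K-2\epsilon)\delta$. Starting at the root, measure the commuting projectors $F_x$ for all nodes $\lfloor\delta't\rfloor$ levels below the current node. Move to the one that fires, and abort unless exactly one does. Repeat as long as the tests fit in the tree.

The number of rounds is bounded. For a history $j$, let $\Pi_i$ be the projector onto the correct result in round $i$. Then
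$$\|(1-\cdots\Pi_2\Pi_1)V_j\Omega\|\le\sum_i\|(1-\Pi_i)V_j\Omega\|=o(1)$$
on average. The final node is therefore, with probability $1-o(1)$, the actual prefix of a fixed length at least $(1-2\delta)t-1$. Recording that node gives, by Fano's inequality,

$$\Delta I\le Kt+o(t),\qquad\Delta H\le2\delta t\log a+o(t).$$

Make this observation with probability $1-(h-3\delta\log a)/K$, and do nothing otherwise. Then $\Delta H\le ht$ for large $t$, and $\Delta I\le(K-h+3\delta\log a)t+o(t)$. Let $\delta\to0$. The reverse inequality is $\Delta I\ge\Delta H_0-\Delta H$. This proves part (c). ∎

## VI. CHAOS AND TEMPERATURE

Entanglement affects Eq. (1) in two ways. Once $D>0$, part (d) shows that small entropy reductions become much cheaper than Eq. (1) predicts, since the early probes give clues to the system's location. The exponent for keeping the system nearly pure, however, remains exactly $K$ throughout $D<K$. Above that threshold the environment reveals the history, and information buys entropy one bit for one bit.

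The results have limits. They concern phase kicks that are independent from cell to cell, during the time before the pattern occupies a cell twice. For smooth maps, the limit $\hbar\to0$ is taken first. They do not address the perturbations correlated across all of phase space that were simulated in Ref. [3]. We have not treated the critical case $D=K$. For $0<D<K$, we have determined the exponent exactly only as $h\to0$ and, when $\sigma$ and $\tau$ commute, for $h\ge K-D$. Closing the gap between parts (a) and (d) would give the entire trade-off between information and entropy.
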